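\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal bounds on the fidelity in noisy quantum computation of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the fidelity of a noisy quantum simulation can depend on the simulated dynamics. We consider the $n$-qubit algorithm for the sawtooth map, with $n_g$ gates per iteration and random unitary gate errors of strength $\epsilon$, and write the mean fidelity after $t$ iterations as $f=\exp(-C\epsilon^2n_gt)$. We prove that $1/8-o(1)\le C\le1/4+o(1)$ for every initial state and every choice of the gate angles, throughout the range $-\ln f\ll n$. Both constants are optimal, and they are reached from the same initial state by changing only the dynamics. A second bound holds at all times and excludes a perturbation-independent Lyapunov decay. We also compute $C$ for Gaussian wave packets at large $n$. It equals $1/6$ for stable motion, while for chaotic motion, up to the Ehrenfest time, it is an explicit increasing function of the Lyapunov exponent. Gate errors are therefore sensitive to exponential instability, but no change of dynamics or initial state can alter the decay exponent by more than a factor of two.
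\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The stability of a quantum algorithm against random gate errors is measured by the mean fidelity
\[
f(t)=\overline{|\langle\psi(t)|\psi_\epsilon(t)\rangle|^2}.
\]
Here $\psi(t)$ and $\psi_\epsilon(t)$ are the outputs of the ideal and noisy circuits for a common input $\psi_0$, and the bar is the average over the noise. When the perturbation acts on the Hamiltonian of a dynamical system, the fidelity distinguishes sharply between regular and chaotic motion \cite{peres,gorin}. It can even decay at a perturbation-independent rate, equal to the Lyapunov exponent $\lambda$ \cite{jalabert}.

Rossini, Benenti and Casati \cite{rbc} found that gate errors act differently. They simulated the algorithm for the quantum sawtooth map \cite{bcms} and observed the law $f\simeq\exp(-C\epsilon^2n_gt)$, with $C\approx0.28$ in the chaotic regime. For wave packets inside integrable islands the rate was smaller by a factor between $1.15$ and $1.4$. They saw no Lyapunov regime, and concluded that the decay is essentially independent of the dynamics and does not depend on $\lambda$. Their evidence was numerical, supported by the golden rule and by the observation that an error on a binary digit is nonlocal in phase space.

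Analytical work has mostly relied on randomness of the state or of the circuit. Bettelli \cite{bettelli} obtained the decay constant to second order in $\epsilon$, under the conjecture that the states visited by the algorithm can be replaced by Haar-random ones. Random matrix methods have been applied to static imperfections \cite{frahm} and to the dissipative Fourier transform with random input \cite{samos}, and rigorous decay laws are known for random circuits \cite{dalzell}. These approaches leave open how large the effect of the dynamics can be. The effect is real: Porter and Joseph \cite{porter} measured a change by a factor $1.5$ in the error per gate between the localized and diffusive sawtooth map, and explained it by the different sensitivity of the states to dephasing and relaxation.

Bounds for arbitrary states and circuits do exist when every qubit is depolarized. They follow from hypercontractivity \cite{montanaro,king14,beigi}; see Ref.~\cite{shao} for a recent application to circuits. They do not cover the dominant errors of Ref.~\cite{rbc}, which are diagonal in the computational basis. Such errors leave many states untouched, and in a general circuit they need not reduce the fidelity at all.

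In this paper we find the exact range of $C$ for the model of Ref.~\cite{rbc}, with no assumption on the state or the dynamics and no expansion in the total error.
\begin{itemize}
\item \emph{Universal bounds.} For large $n$, and as long as $-\ln f\ll n$, the constant $C$ lies between $1/8$ and $1/4$. A further bound follows the decay down to $f\approx2^{-n(1-\epsilon^2)}$ (Theorem~\ref{th1}).
\item \emph{Optimality.} A comb state gives $1/8$ for every integer kick strength, integrable or chaotic. The same state gives $1/4$ for random gate angles (Theorem~\ref{th2}).
\item \emph{Dependence on the Lyapunov exponent.} For Gaussian packets, $C$ grows from $1/6$ to $23/108$ as $\lambda t$ grows from zero to its value at the Ehrenfest time (Theorem~\ref{th3}). The independence of $\lambda$ inferred in Ref.~\cite{rbc} thus fails on this time scale.
\end{itemize}

Section~\ref{sec2} defines the circuit and rewrites its noise exactly in terms of independent discrete errors. Section~\ref{sec3} states and proves the results, and Sec.~\ref{sec4} discusses their scope.

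\section{The sawtooth map algorithm with noisy gates}\label{sec2}

We measure the angle $x$ and the momentum $y$ in units of $2\pi$ and take both in $[-1/2,1/2)$. The classical sawtooth map is
\begin{equation}\label{map}
y'=y+Kx,\qquad x'=x+y'\pmod 1 .
\end{equation}
Its Lyapunov exponent $\lambda$ is the logarithm of the spectral radius of the tangent matrix
\[
A=\begin{pmatrix}1+K&1\\K&1\end{pmatrix}.
\]
It vanishes for $-4\le K\le0$ and is positive otherwise. On $n\ge2$ qubits, with $N=2^n$, both variables are multiples of $1/N$, their eigenvectors satisfy $\langle x|y\rangle=N^{-1/2}e^{2\pi iNxy}$, and one iteration is
\begin{equation}
U=e^{-i\pi N\hat y^2}\,e^{i\pi NK\hat x^2}.
\end{equation}

The algorithm \cite{bcms,rbc} starts in the momentum representation and has four stages.
\begin{enumerate}
\item The Fourier transform consists of the Hadamard gates $H_1,\dots,H_n$, in this order, and of one controlled-phase gate for each pair $j<k$, placed between $H_j$ and $H_k$.
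\item The kick has one controlled-phase gate for each ordered pair $(j,k)$. For $j=k$ this is a one-qubit phase gate.
\item The inverse transform is the mirror image of the first stage.
\item The free rotation has the same form as the kick.
\end{enumerate}
There are $n_g=3n^2+n$ gates. Qubit $j$ holds the $j$th most significant digit of $y+1/2$ in the momentum representation, and the $j$th least significant digit of $x+1/2$ in the angle representation. By an \emph{arbitrary dynamics} we mean any choice of the angles of the phase gates, possibly different in each iteration.

The noise is that of Ref.~\cite{rbc}. Each phase gate is followed by a diagonal unitary on the qubits it acts on, with four random phases (two for a one-qubit gate). Each Hadamard gate is replaced by $\mathbf u\cdot\boldsymbol\sigma$, where the unit vector $\mathbf u$ has polar angle $\pi/4+\nu_1$ and azimuth $\nu_2$. All the random phases and tilts are independent and uniform in $[-\epsilon,\epsilon]$. We assume $0<\epsilon\le1/2$ throughout.

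The mean fidelity depends only on the averaged channel of each gate. We may therefore replace the noise by any other random process with the same averages.

\emph{Phase gates.} Define $\eta$ by $1-2\eta=\sin\epsilon/\epsilon$. Taylor's formula gives
\begin{equation}\label{eta}
\frac{\epsilon^2}{12}\Big(1-\frac{\epsilon^2}{20}\Big)\le\eta\le-\ln(1-\eta)\le\frac{\epsilon^2}{12},
\qquad 1-2\eta\le e^{-\epsilon^2/6}.
\end{equation}
The averaged noise on qubits $j,k$ multiplies the matrix elements between different two-bit strings by $(1-2\eta)^2$. Two such strings are distinguished by exactly two of the Pauli operators $Z_j$, $Z_k$, $Z_jZ_k$. The same channel is thus obtained by applying these three operators independently, each with probability $\eta$. A one-qubit phase gate gives two independent copies of $Z_j$. We call these events \emph{elementary errors}.

\emph{Hadamard gates.} The averaged gate is $\rho\mapsto\sum_{ik}G_{ik}\sigma_i\rho\sigma_k$, with $G=\overline{\mathbf u\mathbf u^T}$. Put $\omega=\overline{\sin^2\nu_1}\le\epsilon^2/3$, so that $1-\omega\le\overline{\cos\nu_2}\le1-\omega/2$. The vector $(0,1,0)$ is an eigenvector of $G$. In the directions $\mathbf u_\pm=(1,0,\pm1)/\sqrt2$ we find
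\[
G_{\pm\pm}=\frac12-\frac\omega4\pm\frac{1-2\omega}{2}\,\overline{\cos\nu_2},\qquad G_{+-}=-\frac\omega4 .
\]
Hence $G_{++}\ge1-7\omega/4$ and $G_{--}\ge\omega/2$, and $G-(1-2\omega)\mathbf u_+\mathbf u_+^T$ is positive semidefinite. The channel is therefore a mixture in which the ideal gate $\mathbf u_+\cdot\boldsymbol\sigma$ is applied with probability
\begin{equation}\label{h}
h=1-2\epsilon^2/3\ge e^{-\epsilon^2}.
\end{equation}
Otherwise the gate \emph{fails}, and is replaced by a one-qubit unitary given by an eigenvector of $G-h\mathbf u_+\mathbf u_+^T$.

A \emph{wire} is a maximal stretch of a qubit line that contains no Hadamard gate. In a given iteration, let $a_j$, $b_j$ and $c_j$ be the wires of qubit $j$ before, between and after its two Hadamard gates. The wire $c_j$ continues as the wire $a_j$ of the next iteration. We name an elementary error after the wires on which it acts. It commutes with all diagonal gates, so it can be moved to any instant at which its wires exist. Counting the gates, one iteration contains the following errors, where $j<k$:
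\begin{equation}\label{table}
\begin{array}{c|ccccccc}
\text{error}&a_j&b_j&c_j&\ b_jb_k\ &\ c_jc_k\ &\ b_ja_k\ &\ b_jc_k\\ \hline
\text{copies}&\ j-1\ &\ 4n-2j\ &\ 2n+j-1\ &2&2&1&1
\end{array}
\end{equation}
Their total number is $9n^2-5n$.

\section{Results and Discussion}\label{sec3}

For an integer $t\ge1$ we set
\[
C=-\frac{\ln f(t)}{\epsilon^2n_gt},\qquad \tau=\epsilon^2nt .
\]
Up to a constant, $\tau$ is the mean number of errors \emph{per qubit}.

\begin{theorem}\label{th1}
For every dynamics, every initial state and every $t$,
\begin{equation}\label{main}
\frac18\Big(1-\frac1n-3\sqrt\tau\Big)\le C\le\frac14\Big(1+\frac2n\Big),
\end{equation}
and
\begin{equation}\label{long}
-\ln f(t)\ge(1-\epsilon^2)\big(1-e^{-\tau/6}\big)\ln N .
\end{equation}
\end{theorem}

By Eq.~(\ref{long}) and the upper bound on $C$, the condition $\tau\ll1$ is equivalent to $-\ln f\ll\ln N$. This range includes very small fidelities, and it includes the case $\epsilon^2n_g\gg1$ of many errors per iteration, where a Lyapunov regime might have been expected. Equation~(\ref{long}) and $1-e^{-\tau/6}\ge\min(\tau/12,1/2)$ also give, with no restriction on $\tau$,
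\[
f(t)\le\max\big(e^{-\epsilon^2n^2t/24},\,N^{-3/8}\big).
\]
The decay rate thus keeps growing with $\epsilon^2n^2$ and cannot saturate at $\lambda$.

The upper bound on $C$ is immediate. The fidelity is at least the probability that no elementary error occurs and no Hadamard gate fails. By Eqs.~(\ref{eta}) and (\ref{h}),
\[
-\ln f\le\epsilon^2t\Big(\frac{9n^2-5n}{12}+2n\Big)\le\frac{\epsilon^2n_gt}{4}\Big(1+\frac2n\Big).
\]

The idea behind the lower bound is that almost all errors can be arranged in anticommuting pairs. Anticommuting Hermitian unitaries obey $\langle P\rangle^2+\langle Q\rangle^2\le1$, so a state can be immune to at most half of the errors. This argument alone gives only the first order in the total error, since several errors may compensate one another. We first construct the pairs, and then control all orders by a norm inequality.

\medskip
\emph{Pairing of the errors.} We write $(E|E')$ for an \emph{incoming} error $E$, moved to just before a gate $H_j$, paired with an \emph{outgoing} error $E'$, moved to just after it. Both will contain $Z_j$, so $E$ anticommutes with $H_jE'H_j$. Let $\mu_j=\min(j-1,n-j)$ and $m=\lfloor n/2\rfloor$.
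\begin{itemize}
\item At $H_j$ in the forward transform, form $j-1$ pairs $(a_j|b_j)$. Add the pairs $(b_ia_j|b_ja_{n+1-i})$ for $1\le i\le\mu_j$.
\item At $H_j$ in the inverse transform, take as incoming the remaining $4n-3j+1$ copies of $b_j$ and the $2(j-1)$ errors $b_ib_j$ with $i<j$. Take as outgoing the $2n+j-1$ copies of $c_j$ and the $2(n-j)$ errors $c_jc_k$ with $k>j$. Both lists have length $4n-j-1$; match them in any way. Add the pairs $(b_jc_{n+1-i}|b_ic_j)$ for $1\le i\le\mu_j$.
\end{itemize}
In each case the wires exist at the required instant. The error $b_ja_k$ is used at $H_k$ if $j+k\le n$ and at $H_j$ if $j+k\ge n+2$, and the same holds for $b_jc_k$. Every error in (\ref{table}) is thus used exactly once, except for the $2m$ errors $b_ja_k$, $b_jc_k$ with $j+k=n+1$. Each Hadamard gate carries fewer than $4n$ pairs, and the number of pairs per iteration is
\begin{equation}\label{np}
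n_p=\frac{9n^2-5n}{2}-m\ge\frac32\,n_g\Big(1-\frac1n\Big).
\end{equation}

Now cut the circuit into $4t$ consecutive \emph{blocks}, so that each transform is divided into a block containing the $H_j$ with $j\le m$ and a block containing those with $j>m$. Each block has one of two properties:
\begin{itemize}
\item[(I)] No qubit of an incoming error meets a Hadamard gate earlier in the block.
\item[(II)] No qubit of an outgoing error meets a Hadamard gate later in the block.
\end{itemize}
Indeed, $i\le\mu_j$ implies $i\le m<n+1-i$. Reading the list of pairs, the four blocks of an iteration have, in time order, the properties (II), (I), (II), (I).

\medskip
\emph{Norm inequalities.} We use the Schatten norms $\|X\|_r=(\Tr|X|^r)^{1/r}$ and the induced norms $\|\Phi\|_{p\to q}=\max_X\|\Phi(X)\|_q/\|X\|_p$. A mixture of unitary channels does not increase any Schatten norm. For a parameter $0<\beta<1$, to be chosen later, put
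\[
p=1+\beta,\qquad q=\frac p\beta,\qquad d=\frac{1-\beta}{1+\beta}=\frac2p-1 .
\]
The exponents $p$ and $q$ are conjugate, so a map and its adjoint have the same $p\to q$ norm.

For $0\le w\le1/2$, let $\kappa(w)$ be the $\ell^p\to\ell^q$ norm of $T_w=\left(\begin{smallmatrix}1-w&w\\w&1-w\end{smallmatrix}\right)$. Since $T_w$ is positive semidefinite and $p,q$ are conjugate,
\[
\kappa(w)=\max_{0\le v\le1}\frac{(1-w)(1+v^2)+2wv}{(1+v^p)^{1+d}} .
\]
The denominator is at least $1+(1+d)v^2$, and $2wv\le(1-w)dv^2+w^2/[(1-w)d]$. Therefore
\begin{equation}\label{k1}
\kappa(w)\le1-w+\frac{w^2}{(1-w)d}.
\end{equation}
The two-point inequality of Bonami and Gross \cite{bonami} states that $(|a+b|^p+|a-b|^p)^{2/p}\ge2^{2/p}[a^2+(p-1)b^2]$ for real $a,b$ and $1\le p\le2$. It gives
\begin{equation}\label{k2}
\kappa(w)\le2^{-d}\qquad\text{if }\beta=1-2w .
\end{equation}

We need three known facts. For a matrix $X\ge0$ with $2\times2$ blocks $X_{ik}$ of equal size, let $[X]_r$ be the $2\times2$ matrix with entries $\|X_{ik}\|_r$.
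\begin{itemize}
\item[(a)] The matrix $[X]_r$ is positive semidefinite. One has $\|[X]_r\|_r\le\|X\|_r$ for $1\le r\le2$, and the reverse inequality for $r\ge2$ (Theorem 1 of King \cite{king03}).
\item[(b)] On positive semidefinite $2\times2$ matrices with nonnegative entries, each Schatten norm is a nondecreasing function of the entries \cite{koldan}.
\item[(c)] The $p\to q$ norm of a completely positive map is attained on a positive semidefinite matrix \cite{audenaert}.
\end{itemize}
For tensor products of qubit channels, the block induction in the next proof is due to King \cite{king03} and to Montanaro and Osborne \cite{montanaro}. Our pairs do not act on separate tensor factors. The point of the lemma is that a one-sided commutation relation is enough.

\begin{lemma}\label{lem1}
For $j=1,\dots,J$, let $P_j,Q_j$ be anticommuting Hermitian unitaries, and let
\[
\Psi_j(X)=\pi_0X+\pi_1(P_jXP_j+Q_jXQ_j)+\pi_2\,P_jQ_jXQ_jP_j .
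\]
The weights may depend on $j$, and satisfy $\pi_0\ge\pi_1\ge\pi_2\ge0$ and $\pi_0+2\pi_1+\pi_2=1$. Put $w_j=\pi_1+\pi_2$. If $P_l$ commutes with $P_j$ and $Q_j$ whenever $j<l$, then
\[
\|\Psi_J\cdots\Psi_1\|_{p\to q}\le\prod_{j=1}^J\kappa(w_j).
\]
\end{lemma}

\emph{Proof.} We use induction on $J$. For $J=0$ the claim is $\|X\|_q\le\|X\|_p$. Let $\Phi=\Psi_{J-1}\cdots\Psi_1$, $\kappa_0=\|\Phi\|_{p\to q}$ and $w=w_J$. Choose a basis in which, in block form, $P_J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $Q_J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By (c) we may take $X\ge0$. Put $Y=\Phi(X)$ and $Y'=\Psi_J(Y)$.

The Kraus operators of $\Phi$ commute with $P_J$. Hence $\Phi$ acts on each block separately, and $\|Y_{ik}\|_q\le\kappa_0\|X_{ik}\|_p$. Moreover,
\begin{align*}
Y'_{00}&=(1-w)Y_{00}+wY_{11},\qquad Y'_{11}=wY_{00}+(1-w)Y_{11},\\
Y'_{01}&=(\pi_0-\pi_1)Y_{01}+(\pi_1-\pi_2)Y_{10}.
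\end{align*}
Since $\pi_0-\pi_2=1-2w$, the triangle inequality shows that $[Y']_q$ is bounded entrywise by $\kappa_0B$, where
\[
B=(1-2w)[X]_p+w\,(\Tr[X]_p)\,\mathbb I .
\]
The eigenvalues of $B$ are obtained by applying $T_w$ to those of $[X]_p$. Using (a), (b) and again (a),
\[
\|Y'\|_q\le\|[Y']_q\|_q\le\kappa_0\|B\|_q\le\kappa_0\kappa(w)\|[X]_p\|_p\le\kappa_0\kappa(w)\|X\|_p .
\]
This completes the induction. \eop

Successive blocks are combined by the usual device of letting the Schatten exponent change along the circuit.

\begin{lemma}\label{lem2}
Let $\Phi_1,\dots,\Phi_L$ be mixtures of unitary channels with $\|\Phi_l\|_{p\to q}\le e^{-g_l}$. For every $l_0\in\{1,\dots,L\}$,
\[
\|\Phi_L\cdots\Phi_1\|_{1\to\infty}\le\exp\Big(-\sum_l\beta^{|l-l_0|}g_l\Big).
\]
\end{lemma}

\emph{Proof.} Put $p_k=p/\beta^k$. Riesz--Thorin interpolation for Schatten norms, between the hypothesis and $\|\Phi_l\|_{\infty\to\infty}\le1$, gives $\|\Phi_l\|_{p_k\to p_{k+1}}\le e^{-\beta^kg_l}$ for $k\ge0$. The same holds for the adjoint of $\Phi_l$. By duality, $\|\Phi_l\|_{p'_{k+1}\to p'_k}\le e^{-\beta^kg_l}$, where primes denote conjugate exponents. Use the first bound for $l=l_0+k$ with $k\ge0$, and the second for $l=l_0-k$ with $k\ge1$. Consecutive exponents match, because $p'_1=p_0$. Finally, $\|X\|_\infty\le\|X\|_r\le\|X\|_1$ for every $r\ge1$. \eop

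\emph{Proof of Theorem~\ref{th1}.} The fidelity is at most the largest eigenvalue of the averaged output. It is thus bounded by the $1\to\infty$ norm of the noisy circuit.

For the lower bound in (\ref{main}) we may assume $\tau<1/9$. Put $\gamma=\epsilon^2n/3$, and consider a Hadamard gate that carries $M\ge1$ pairs. Then $M\eta\le\gamma<1/27$. Call the gate \emph{regular} if it does not fail and at most one of its $2M$ errors occurs. This has probability
\[
R=h(1-\eta)^{2M-1}(1-\eta+2M\eta).
\]
Conditioned on regularity, the errors can be generated in two steps. First choose one of the $M$ pairs uniformly. Then apply its incoming member, its outgoing member or neither, with probabilities $w$, $w$ and $1-2w$, where
\[
w=\frac{M\eta}{1-\eta+2M\eta}.
\]
Note that $w/(1-w)\le\gamma$ and $Rw\ge h(1-2\gamma)M\eta$.

In a given block, condition on the set of regular gates, on their chosen pairs, and on all the noise that does not belong to regular gates. What remains is a sequence of fixed unitaries, with one random pair $(E_l|E'_l)$ at each regular gate $H_l$. Let $W_l$ be the product of the fixed unitaries that precede $H_l$ in the block. Up to a final unitary, the conditioned block is a composition of channels of the form in Lemma~\ref{lem1}, with $(\pi_0,\pi_1,\pi_2)=(1-2w,w,0)$ and
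\[
P_l=W_l^\dagger E_lW_l,\qquad Q_l=W_l^\dagger H_lE'_lH_lW_l .
\]
Suppose the block has property (I). Every earlier gate or error in the block is then either diagonal or acts on a qubit outside the support of $E_l$, and so commutes with $E_l$. Hence $P_l=E_l$ commutes with $P_j$ and $Q_j$ for every earlier regular gate $H_j$, and Lemma~\ref{lem1} applies. If the block has property (II), its adjoint has property (I) and the same $p\to q$ norm.

We now average over the conditioning, using convexity of the norm and the independence of different Hadamard gates. By (\ref{k1}), each gate contributes to the norm of its block a factor
\[
1-R+R\kappa(w)\le1-Rw\Big(1-\frac\gamma d\Big).
\]
Choose $d=\sqrt{\gamma/(4t)}$, so that $\gamma/d=4dt=2\sqrt{\tau/3}<1$. Apply Lemma~\ref{lem2} with $L=4t$ and $l_0=2t$. All the weights are at least $\beta^{2t}\ge1-4dt$, so
\[
-\ln f\ge n_p\,t\,\eta\,h\,(1-2\gamma)\big(1-2\sqrt{\tau/3}\big)^2 .
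\]
Insert Eqs.~(\ref{eta}), (\ref{h}) and (\ref{np}). Since $\epsilon^2\le\tau/2$ and $\tau<1/9$,
\[
\frac{\epsilon^2}{20}+\frac{2\epsilon^2}{3}+2\gamma+4\sqrt{\tau/3}\le\frac{41}{40}\tau+4\sqrt{\tau/3}\le3\sqrt\tau ,
\]
and the lower bound in (\ref{main}) follows.

To prove (\ref{long}) we use a simpler pairing. Move $2n$ copies of $b_j$ and $2n$ copies of $c_j$ next to $H_j$ in the inverse transform. Their net effect is an incoming and an outgoing $Z_j$, which occur independently with a probability $w$ given by $1-2w=(1-2\eta)^{2n}$. Condition on all other errors and on the failed Hadamard gates. The whole inverse transform has property (I), and Lemma~\ref{lem1} applies with weights $(1-w)^2$, $w(1-w)$ and $w^2$.

Take $\beta=1-2w\le e^{-\epsilon^2n/3}$. By (\ref{k2}), the $p\to q$ norm of one iteration is at most
\[
\big(1-h+h2^{-d}\big)^n\le\big(2^{-d}e^{(1-h)d}\big)^n\le N^{-(1-\epsilon^2)d},
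\]
where we used $2^d-1\le d$ and $2/3<\ln2$. For $l_0=\lceil t/2\rceil$, the sum $d\sum_{l=1}^t\beta^{|l-l_0|}$ equals $1-\beta^{t/2}$ if $t$ is even and $1-2\beta^{(t+1)/2}/(1+\beta)$ if $t$ is odd. In both cases it is at least $1-\beta^{t/2}\ge1-e^{-\tau/6}$. Lemma~\ref{lem2} gives (\ref{long}). \eop

The same proof applies to other algorithms. Suppose a computation contains $L$ noisy $n$-qubit Fourier transforms or their inverses, separated by arbitrary unitaries, which may involve further qubits. Use only the errors of the transforms themselves. At $H_j$ they provide $\mu_j$ pairs of one-wire errors and the $\mu_j$ pairs of two-wire errors listed above, hence at least $n(n-2)/2$ pairs per transform. With $t$ replaced by $L$, we obtain for every input
\begin{equation}
-\ln f\ge\frac{\epsilon^2n(n-2)L}{24}\big(1-3\sqrt{\epsilon^2nL}\big).
\end{equation}
This covers split-operator simulations with any potential.

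\medskip
\emph{Optimality.} We next show that neither constant in (\ref{main}) can be improved. By the \emph{scaling limit} we mean $n\to\infty$ with $\epsilon^2n_gt$ equal to a fixed positive number and $t$ bounded by a polynomial in $n$. In this limit $f$ stays away from both $0$ and $1$.

For even $n$, the \emph{comb state} is the uniform superposition of the momenta $y$ that are multiples of $N^{-1/2}$. It is a finite-dimensional grid state of the kind introduced by Gottesman, Kitaev and Preskill \cite{gkp}.

\begin{theorem}\label{th2}
Let $n$ be even and let $\psi_0$ be the comb state.

(i) For the sawtooth map with any integer $K$, and for all $\epsilon$ and $t$, one has $C\le\frac18(1+5/n)$.

(ii) Let the ideal angles of all kick and rotation gates be independent and uniform in $[0,2\pi)$. In the scaling limit with $t\to\infty$, one has $C\to1/4$ in probability.
\end{theorem}

\emph{Proof of (i).} The operators $S_x=e^{2\pi i\sqrt N\hat x}$ and $S_y=e^{2\pi i\sqrt N\hat y}$ translate $y$ and $x$, respectively, by a distance $N^{-1/2}$. They commute, and the comb is a joint eigenvector. For integer $K$ the function $e^{i\pi NKx^2}$ has period one on the grid. Conjugation by the kick therefore fixes $S_x$ and sends $S_y$ to $S_yS_x^{\pm K}$, up to a phase. Similarly, the rotation fixes $S_y$ and sends $S_x$ to $S_xS_y^{\pm1}$, up to a phase. The ideal state thus remains a joint eigenvector.

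The two eigenvalues determine the $m=n/2$ least significant digits of $x$ and of $y$. So the wires $b_j$ with $j\le m$, and $a_j,c_j$ with $j>m$, always carry definite values. Errors confined to these wires change only the sign of the state. From the list of pairs, they include one member of every pair and all the unpaired errors. The output is correct if none of the other $n_pt$ errors occurs and no Hadamard gate fails. Hence
\[
-\ln f\le\epsilon^2t\Big(\frac{n_p}{12}+2n\Big)=\frac{\epsilon^2t}{8}(3n^2+14n),
\]
which implies (i). \eop

Part (ii), and the result on wave packets below, follow from a counting rule. The wires of the circuit form $2t+1$ \emph{layers}, each holding the $n$ digits of the momentum or of the angle at one time. For a wire $v$, let $\hat Z_v$ be its Pauli operator, transported to the initial time by the ideal circuit.

\begin{lemma}\label{lem3}
In the scaling limit, suppose that all but a fraction $o(1)$ of the wires are classified as \emph{frozen} or \emph{free}, with the following properties. For frozen wires, $\min_\pm\|\hat Z_v\psi_0\pm\psi_0\|=o(1)$ uniformly. For distinct free wires of the same layer, $|\langle\psi_0|\hat Z_v\hat Z_{v'}|\psi_0\rangle|\le1/n$. Then $C=\phi/4+o(1)$, where $\phi$ is the fraction of the elementary errors that involve a free wire.
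\end{lemma}

\emph{Proof.} The probability that some Hadamard gate fails is $O(\epsilon^2nt)=O(1/n)$. Each wire belongs to $O(n)$ errors, so the probability of an error on an unclassified wire is $o(1)$. We remove both kinds of noise, which changes $f$ by $o(1)$.

In the interaction picture, $f$ is now the mean of $|\langle\psi_0|\hat E_r\cdots\hat E_1|\psi_0\rangle|^2$, where $\hat E_1,\dots,\hat E_r$ are the errors that occur, in time order. The mean of $r$ is bounded. Call an error \emph{active} if it involves a free wire. Every other error maps $\psi_0$ to $\pm\psi_0+o(1)$. The histories without active errors therefore contribute their probability, $\exp(-\phi\epsilon^2n_gt/4)$, up to $o(1)$.

In any other history, let $e$ be the last active error. The later errors act on the bra $\langle\psi_0|$ as signs, up to $o(1)$. These histories thus contribute at most
\[
\eta\sum_{e\ \mathrm{active}}\langle\psi_0|\hat E_e\,\rho_e\,\hat E_e|\psi_0\rangle+o(1),
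\]
where $\rho_e$ is the averaged state just before $e$. The final averaged state $\rho$ satisfies $\rho\ge(1-\eta)^{9n^2t}\rho_e$, as one sees by keeping only the histories with no further error. We may therefore replace every $\rho_e$ by $\rho$ at the cost of a bounded factor.

Write each active error as $\hat S\hat Z_v$, where $v$ is free and $\hat S$ is the identity or the operator of a second wire. By (\ref{table}), the active errors can be divided into $O(nt)$ families, in each of which $\hat S$ is fixed and $v$ runs over distinct free wires of one layer. The Gram matrix of the vectors $\hat S\hat Z_v\psi_0$ of a family has norm at most $2$. The sum of the expectation values of $\rho$ in these vectors is therefore at most $2$. The total contribution is $O(\eta nt)+o(1)=o(1)$. \eop

\emph{Proof of Theorem~\ref{th2}(ii).} A random kick or rotation multiplies the amplitude of a bit string $\mathbf x$ by $e^{i\Theta(\mathbf x)}$, with $\Theta(\mathbf x)=\sum_{j,k}\theta_{jk}x_jx_k$. The numbers $x_jx_k+x'_jx'_k$ determine the unordered pair $\{\mathbf x,\mathbf x'\}$. Hence the phases $e^{i\Theta(\mathbf x)+i\Theta(\mathbf x')}$ of different unordered pairs are orthogonal random variables. This is the diagonal 2-design property of Ref.~\cite{nakata}.

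Let $P(\mathbf x)$ be the ideal probability distribution in a layer that contains such a stage, and put $I=\sum_{\mathbf x}P(\mathbf x)^2$. Let $F$ be the transform that follows. All its entries have modulus $N^{-1/2}$, so the mean of $I$ in the next layer is at most $2/N$. For the same reason, the unitary $V=F^\dagger Z_jZ_kF$ has zero diagonal when $j\ne k$. Averaging over the angles of the stage,
\[
\mathbb E\,\langle V\rangle^2=\sum_{\mathbf x\ne\mathbf x'}|V_{\mathbf x\mathbf x'}|^2P(\mathbf x)P(\mathbf x')\le I .
\]
The comb has $I=N^{-1/2}$ in the first angle layer. By Markov's inequality, all the wires after the first two layers are free, except with probability $O(tn^4N^{-1/2})$. Lemma~\ref{lem3} applies with $\phi\to1$. \eop

Lemma~\ref{lem3} also gives $C\to1/4$ for a Haar-random input and any dynamics, because each correlation then has mean square $1/(N+1)$. This is the value predicted by Bettelli's prescription \cite{bettelli}.

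\medskip
\emph{Gaussian wave packets.} We finally consider the initial states used in Ref.~\cite{rbc}. For $\mathrm{Im}\,\alpha>0$, the packet with center $(x_0,y_0)$ is
\begin{equation}\label{packet}
\psi(x)\propto\sum_{l\in\mathbb Z}g(x+l),\qquad g(x)=e^{i\pi N\alpha(x-x_0)^2+2\pi iNy_0x}.
\end{equation}
The coherent state corresponds to $\alpha=i$.

\begin{theorem}\label{th3}
Consider the sawtooth map with a fixed real $K\ne0,-4$. Let $\psi_0$ be a coherent state whose center is uniformly distributed on the torus. Put $z=2\lambda t/\ln N$ and assume $z\le1$. In the scaling limit, with probability tending to one over the center,
\begin{equation}\label{gauss}
C=\frac16+\frac{z}{18}-\frac{z^2}{108}+o(1).
\end{equation}
In particular, $C\to1/6$ for $-4<K<0$.
\end{theorem}

\emph{Proof.} We first recall how a Gaussian propagates \cite{heller}. By Poisson summation, the momentum amplitude of (\ref{packet}) is proportional to the periodization of $\exp[-i\pi N(y-y_0)^2/\alpha-2\pi iNx_0y]$. The rotation therefore gives $1/\alpha\to1/\alpha+1$ and $x_0\to x_0+y_0$. The kick gives $\alpha\to\alpha+K$ and $y_0\to y_0+Kx_0$, up to an error of the order of the norm of the Gaussian tail beyond $x=\pm1/2$.

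The center thus follows (\ref{map}). After $s$ iterations $\alpha=\zeta/\xi$, where $(\xi,\zeta)^T=A^s(1,i)^T$. Since $\det A=1$, we have $\mathrm{Im}(\xi^*\zeta)=1$, and the widths in $x$ and $y$ are $|\xi|/\sqrt{4\pi N}$ and $|\zeta|/\sqrt{4\pi N}$. The numbers $|\xi|$ and $|\zeta|$ are the lengths of the rows of $A^s$. For $K\ne0,-4$ the matrix $A$ is diagonalizable, and no coordinate vector is a left eigenvector. Up to constant factors that depend only on $K$, both widths in iteration $s$ are therefore
\[
\sigma_s=e^{\lambda s}N^{-1/2}=2^{-nu_s},\qquad u_s=\frac12-\frac{\lambda s}{\ln N}.
\]

Put $r_s=\lfloor nu_s-\sqrt n\rfloor$. There are at most $O(\sqrt n)$ iterations with $r_s<1$. They come last, and occur only if $t$ is of order $n$. We leave their wires unclassified and consider the other iterations.

The classical map preserves area, so the center is uniformly distributed at each step. The probability that one of its coordinates lies within $n\sigma_s$ of a multiple of $2^{-r_s}$ is $O(n2^{-\sqrt n})$. Since $t$ is polynomial in $n$, with probability tending to one this never happens. In that case the packet stays away from $x=\pm1/2$, and the accumulated error of the Gaussian approximation is at most $e^{-cn^2}$ for some $c>0$. The same tail estimate shows that the $r_s$ most significant digits of $x$ and of $y$ are frozen.

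Now take two digits of significance rank $r<r'$, with $r\ge nu_s+\sqrt n$. A translation by $2^{-r}$ flips digit $r$ and preserves digit $r'$. The modulus of their correlation is thus at most the total variation distance between the distribution and its translate. This distance is $O(2^{-r}/\sigma_s)+O(e^{-cn^2})=O(2^{-\sqrt n})$. These digits are therefore free, and only $O(\sqrt n)$ digits per layer remain unclassified.

It remains to count the errors in (\ref{table}) that involve only frozen wires. Write $u=u_s$. Up to $O(\sqrt n)$ indices, the frozen wires are $a_j,c_j$ with $j\le un$, and $b_j$ with $j\ge(1-u)n$. To leading order, the one-wire errors number
\[
\sum_{j\le un}(2n+2j)+\sum_{j\ge(1-u)n}(4n-2j)\simeq(4u+2u^2)n^2 .
\]
The errors $b_jb_k$ and $c_jc_k$ add $2u^2n^2$. No error $b_ja_k$ or $b_jc_k$ contributes, since $j<k$ and $u\le1/2$. Dividing by $9n^2$ and using Lemma~\ref{lem3},
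\[
C=\frac14-\frac1{9t}\sum_{s=1}^tu_s(1+u_s)+o(1).
\]
As $u_s$ decreases linearly from $1/2$ to $(1-z)/2$, the mean of $u_s(1+u_s)$ is $3/4-z/2+z^2/12+o(1)$. This gives (\ref{gauss}). \eop

The three constants have a simple meaning. A random state has no definite digits and feels every error. A coherent state has definite leading digits in both variables and escapes one third of the errors. The comb has definite trailing digits and escapes one half, which is the most that Theorem~\ref{th1} allows. Exponential instability enters because it removes $\lambda/\ln2$ definite digits from each variable in every iteration.

These results can be compared with the data of Ref.~\cite{rbc}. The fitted value $C\approx0.28$, obtained for $4\le n\le10$, is compatible with (\ref{main}). The ratio between the rates for a random state and for a stable packet tends to $3/2$, while the reported ratios for $n\le16$ are $1.15$ to $1.4$. Theorem~\ref{th3} does not estimate the finite-size corrections. For $n=9$ and $\lambda$ of order one, the Ehrenfest time $\ln N/(2\lambda)$ is only a few iterations. This may be why no dependence on $\lambda$ was seen.

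\section{Conclusions}\label{sec4}

We have given an optimal quantitative form to the insensitivity of gate errors to the simulated dynamics. For large registers and $-\ln f\ll\ln N$, the fidelity exponent lies between $\epsilon^2n_gt/8$ and $\epsilon^2n_gt/4$ for all dynamics and initial states, and both ends are attained. The factor of two comes from the pairing of the phase errors into anticommuting pairs across the Hadamard gates. Within this range the dynamics does matter: before the Ehrenfest time, the fidelity of a coherent state determines the Lyapunov exponent through Eq.~(\ref{gauss}).

The proofs use only the averaged channels of the gates. They therefore apply unchanged when the same dephasing is produced by an environment. They do not cover static errors, for which different gates are correlated, or non-unital noise such as amplitude damping. It also remains open whether, for the chaotic sawtooth map, the constant $C$ of a typical coherent state approaches $1/4$ long after the Ehrenfest time.

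\end{document}
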